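# The Ehrenfest time and the collapse of Rabi oscillations in the inhomogeneous Dicke model with many excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with rigorous error bounds, the long-time dynamics of $p$ bosons coupled resonantly to $N$ unexcited spins with unequal coupling constants. The boson number is an explicit sum of $p$ cosines. For moderately spread couplings (any fixed ratio $g_{\max}/g_{\min}<2$ suffices) the result covers all $p\le N^{1-\delta}$, for any $\delta>0$. The difference between the quantum and classical boson numbers has the envelope $p|\sin(\kappa t/4\tau_E)|$, where $\tau_E=\sqrt{N/\langle g^2\rangle}$ and $\kappa=\langle g^4\rangle/\langle g^2\rangle^2$. This difference is a frequency shift, which is removed by starting the classical motion with $p-1$ bosons. The corrected motion remains accurate up to the much longer time $\tau_C\sim\tau_EN/p$. There, for large $p$, the oscillations collapse with the envelope $(1+t^2/\tau_C^2)^{-1/4}$. For broad continuous distributions of couplings we prove the same laws in smaller power-law ranges of $p$.

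## I. Introduction

Collective Rabi oscillations between a cavity mode and an ensemble of two-level systems underlie experiments with cold atoms and superconducting qubits [1,2]. The emitters usually sit at different points of the mode, so their coupling constants differ. Such ensembles are commonly modelled by classical equations, and one needs to know for how long this is justified.

The homogeneous model was diagonalized by Tavis and Cummings [3], and its mean-field limit at fixed time goes back to Hepp and Lieb [4]. For equal couplings, perturbation theory gives an anharmonic spectrum with collapses and revivals [5,6]. Echoes in weak fields [7] and corrections for an inverted ensemble [8] have also been studied.

For unequal couplings, Tsyplyatyev and Loss [9] solved the problem with two excitations and extracted the Ehrenfest time $\tau_E=\sqrt{N/\langle g^2\rangle}$. They compared the quantum and classical dynamics numerically for $p=2,3$ and conjectured agreement for $p>3$. Larger $p$ was studied numerically for equal couplings and unequal Zeeman energies [10]. Wierzchucka, Piazza and Claeys [11] proved integrability for unequal couplings at $p=2$. For general $p$ they bounded the loss of permutation symmetry, on times of order $1/|g_i-g_j|$ or shorter. To our knowledge there is no controlled solution for unequal couplings and many excitations that reaches $\tau_E$.

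In this paper we give such a solution. It allows $p$ to grow almost linearly with $N$, fixes the prefactor of the Ehrenfest time, and extends to the time at which the oscillations lose their amplitude. The phenomenon of collapse is known for equal couplings [5]. What is new here is its law for unequal couplings, where the exponentially many dark states are no longer decoupled, and the control of the error uniformly in $p$.

The method is a Schrieffer–Wolff transformation [12], carried to all orders in the algebra of collective operators. Related hierarchies of collective states were used in Ref. [13]. A symmetry at resonance forces the transformed Hamiltonian to factorize, and the factorization lets us bound the leakage into dark states.

Section II defines the model. Section III treats the classical motion and proves short-time agreement for arbitrary Zeeman energies. Section IV states and proves the main result, and Section V extracts the time scales. The Appendices construct the normal form and compute its frequencies.

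## II. Inhomogeneous Dicke model

In the frame rotating at the boson frequency $\omega$,

$$H=\sum_{j=1}^N(\epsilon_j-\omega)n_j+\sum_{j=1}^N g_j\,(S_j^+b+S_j^-b^\dagger),\tag{1}$$

where $n_j=S_j^z+\frac12$ and $g_j\ge0$. With $n=b^\dagger b$, the excitation number $L=n+\sum_jn_j$ is conserved. The initial state is $\psi_0=|p,\Downarrow\rangle$, and $\langle n(t)\rangle$ is the quantum expectation value. Brackets around functions of the couplings denote the average over $j$. We write

$$\Omega=\sqrt{N\langle g^2\rangle},\quad \tau_E=\frac N\Omega,\quad \rho=\frac pN,\quad x_j=\frac{g_j^2}{\langle g^2\rangle},\quad \mu_k=\langle x^k\rangle,$$

$$\kappa=\mu_2\ge1,\qquad \sigma^2=\mu_3-\kappa^2\ge0,\qquad \lambda=8\sigma^2+3\kappa^2 .\tag{2}$$

We assume $x_j\le\Gamma$ with $\Gamma$ fixed. In derivations we set $\Omega=1$.

For $k\ge0$ define $J_k=\sum_jg_jx_j^kS_j^-$ and $M_k=\sum_jx_j^kn_j$. Their nonzero commutators follow from

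$$[J_k,J_l^\dagger]=\mu_{k+l+1}-\frac2NM_{k+l+1},\qquad [M_k,J_l^\dagger]=J_{k+l}^\dagger .\tag{3}$$

They obey $0\le M_k\le\Gamma^kM_0$ and, by the Cauchy–Schwarz inequality, $J_k^\dagger J_k\le\mu_{2k+1}M_0$. We assign degree 1 to $b$, $J_k$ and their adjoints, and degree 2 to $M_k$. A monomial of degree $d$ then has norm $O(p^{d/2})$ on states with $L\le p+O(1)$.

At resonance, $\epsilon_j=\omega$, we have $H=b^\dagger c+c^\dagger b$ with $c=J_0$. The spin states annihilated by $c$ are called dark [14]. We denote their space by $\mathcal D$, the projector onto it by $\Pi$, and the restriction of $M_0$ to it by $N_d$.

## III. Classical dynamics

The classical field $a$ and spins $\mathbf C_j$ obey

$$i\dot a=\sum_jg_jC_j^-,\qquad i\dot C_j^-=(\epsilon_j-\omega)C_j^--2g_jC_j^za,\qquad \dot C_j^z=ig_j(a^*C_j^--aC_j^+),\tag{4}$$

with $a(0)=\sqrt p$ and $\mathbf C_j(0)=(0,0,-\frac12)$.

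### A. Arbitrary Zeeman energies

The correspondence conjectured in Ref. [9] follows from an elementary estimate. For all $\epsilon_j$, $g_j$ and $p$,

$$\frac{\big|\langle n(t)\rangle-|a(t)|^2\big|}{p}\le 2\Gamma\rho\,(\Omega t)^2 .\tag{5}$$

To prove it, let $U(t)$ be the one-excitation propagator, with index 0 for the boson. It is symmetric, and the Schrödinger equation gives $|U_{0j}(t)|\le g_jt$. The Heisenberg equations for $(b,S_j^-)$ are the one-excitation equations with sources $-2g_jn_jb$. Hence

$$b(t)\psi_0=U_{00}(t)\,b\psi_0+2i\int_0^t\!dt'\sum_jU_{0j}(t-t')\,g_j\,(n_jb)(t')\,\psi_0 .$$

On $L=p$ we have $\|\sum_jf_jn_jb\|\le\max_j|f_j|\,\max_n(p-n)\sqrt n\le\frac12p^{3/2}\max_j|f_j|$. So $\sqrt{\langle n(t)\rangle}$ lies within $\frac12g_{\max}^2t^2p^{3/2}$ of $\sqrt p\,|U_{00}|$. The same argument applies to $|a|$, with $n_j$ replaced by $C_j^z+\frac12$. Both quantities are at most $\sqrt p$, and Eq. (5) follows.

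This bound does not reach $\tau_E$. To go further we assume resonance from now on.

### B. Resonant motion

Equations (4) are solved by $C_j^z=-\frac12\cos2g_j\phi$, $C_j^-=-\frac i2\sin2g_j\phi$ and $a=\dot\phi$, where

$$\dot\phi^2+\sum_j\sin^2(g_j\phi)=p .$$

The angular frequency $\Omega_{\rm cl}(p)$ of this oscillator is given by

$$\frac{\pi}{2\Omega_{\rm cl}(p)}=\int_0^{\phi_0}\frac{d\phi}{\sqrt{p-\sum_j\sin^2g_j\phi}},\tag{6}$$

where $\phi_0$ is the first turning point, and $\Omega_{\rm cl}(0)=\Omega$. After rescaling $\phi$ by $\sqrt p$, the motion is an analytic perturbation of a harmonic oscillator, with parameter $\rho$ and a radius of convergence depending only on $\Gamma$. In particular, uniformly in $t$,

$$|a(t)|^2/p=\cos^2(\Omega_{\rm cl}(p)\,t)+O(\rho).\tag{7}$$

Putting $w^2=\sum_j\sin^2g_j\phi$ gives

$$\phi=w+\frac{\kappa}{6N}w^3+\frac1{N^2}\Big(\frac{7\kappa^2}{72}-\frac{\mu_3}{45}\Big)w^5+\dots$$

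The average of $d\phi/dw$ over $w=\sqrt p\sin\theta$ is $\Omega/\Omega_{\rm cl}$. Therefore

$$\frac{\Omega_{\rm cl}(p)}{\Omega}=1-\frac\kappa4\rho+\Big(\frac{\sigma^2}{24}-\frac{5\kappa^2}{64}\Big)\rho^2+O(\rho^3).\tag{8}$$

## IV. Many-excitation regime and inhomogeneous coupling constants

Let an overbar denote the average over a variable $s$ that is a sum of $p-1$ independent random signs. Thus $s=2k-(p-1)$ has weight $2^{-(p-1)}\binom{p-1}{k}$. Define

$$F(t)=\frac12+\frac12\,\overline{\cos\omega_st},\qquad \omega_s=2\Omega_{\rm cl}(p-1)+\frac{\lambda\Omega}{32N^2}\big[5s^2-4(p-1)\big].\tag{9}$$

**Theorem.** Fix $\Gamma,\delta,\gamma>0$. Let $\epsilon_j=\omega$, $x_j\le\Gamma$ and $1\le p\le N^{1-\delta}$. For $N\ge N_0$ and all $t\ge0$,

$$\left|\frac{\langle n(t)\rangle}{p}-F(t)\right|\le C\,\mathcal E(t),$$

where $C$ and $N_0$ depend only on $\Gamma,\delta,\gamma$, and $\mathcal E$ can be chosen as follows.

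**(a)** For arbitrary couplings,
$$\mathcal E=\rho+\Omega t\,p^{3/2}/N^2 .$$

**(b)** If $\min_jx_j\ge\kappa/4+\gamma$,
$$\mathcal E=\rho+\Omega t\,p^2/N^3 .$$

**(c)** If every subinterval of $[\kappa/4,\kappa/2]$ of length $\ell\ge N^{-1/2}$ contains at least $\gamma\ell N$ of the $x_j$,
$$\mathcal E=\sqrt\rho+\Omega t\,\frac{p^{3/2}}{N^2}\big(\rho+N^{-1/2}\big)^{1/2}.$$

The threshold $\kappa/4$ has a simple origin. An upper and a lower polariton can convert into two dark excitations on spins $i$ and $j$, and the process is resonant when $x_i+x_j=\kappa/2$. Condition (b) forbids this resonance. Condition (c) spreads it over a continuum.

### A. General solution

The proof uses two lemmas, proved in Appendices A and B. For oscillators $u$ and $l$, which describe the upper and lower polaritons, put

$$m=u^\dagger u-l^\dagger l,\qquad B=u^\dagger u+l^\dagger l .$$

The operators $u,l$ have degree 1, and $m,B$ have degree 2.

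**Lemma 1.** The sector $L=p$ can be identified with the sector $B+N_d=p$ of (two oscillators)$\,\otimes\,\mathcal D$. In this identification $b=(u+l)/\sqrt2$, and $|0,\Downarrow\rangle$ is the common vacuum. There is a unitary $e^\Theta$ such that

$$\|e^\Theta He^{-\Theta}-mK\|\le CN^{-4},\qquad \|e^\Theta ne^{-\Theta}-n\|\le Cp\rho,\qquad \|e^\Theta\psi_0-\psi_0\|\le C\rho .\tag{10}$$

The operator $K$ is Hermitian, commutes with $m$, and has the form

$$K=1-\frac1N\Big[\frac\kappa4(B-1)+\Pi M_1\Pi\Big]+\sum_{r\ge2}N^{-r}\sum c_{rWX}\,W\otimes\Pi X\Pi .\tag{11}$$

The sum is finite, and its coefficients are fixed polynomials in the $\mu_k$. Each $W$ is a monomial in $m^2$ and $B$ times a power of $ul$ or of $u^\dagger l^\dagger$. Each $X$ is a normal-ordered monomial in the $J_k^\dagger,M_k,J_k$. Every term conserves $L$ and has $\deg W+\deg X\le2r$.

Let $|m\rangle$ be the state with $B=p$, $N_d=0$ and the given value of $m$. Put $f(p,m)=\langle m|K|m\rangle$.

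**Lemma 2.** The energies $E_m=mf(p,m)$ satisfy

$$E_{s+1}-E_{s-1}=\omega_s+O\big((p^2+ps^2)/N^3\big).\tag{12}$$

The initial state is $\psi_0=\sum_m\sqrt{w_m}\,|m\rangle$, where $w_m=2^{-p}\binom{p}{(p+m)/2}$ and $\sum_mw_mm^2=p$. Suppose that, for some real numbers $E_m$ obeying Eq. (12),

$$\big\|e^{-imKt}|m\rangle-e^{-iE_mt}|m\rangle\big\|\le\Delta_m .$$

The errors for different $m$ are orthogonal. Moreover $n=\frac12(B+u^\dagger l+l^\dagger u)$, and

$$\sqrt{w_{s+1}w_{s-1}}\,\langle s+1|u^\dagger l|s-1\rangle=\frac p2\times(\text{weight of }s).$$

Using Eq. (10), $0\le n\le p$ and $\overline{s^2}=p-1$, we obtain

$$\left|\frac{\langle n(t)\rangle}p-F(t)\right|\le C\Big[\rho+\frac{tp^2}{N^3}+\Big(\sum_mw_m\Delta_m^2\Big)^{1/2}\Big].\tag{13}$$

It remains to bound $\Delta_m$.

At fixed $p$ and $m$ the oscillator occupations are determined by $N_d$. So $K$ acts on the dark states with even $N_d\le p-|m|$, and $|m\rangle$ corresponds to $|\Downarrow\rangle$. Substituting $B=p-N_d$ in Eq. (11) gives

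$$K=f(p,m)-\frac{A_m}N,\qquad A_m=D-\rho V_m,\qquad D=\Pi\Big(M_1-\frac\kappa4M_0\Big)\Pi .\tag{14}$$

Here $V_m$ collects the terms with $r\ge2$, minus their expectation value in $|m\rangle$. It has the following property.

**(P)** Each term of $V_m$ shifts $N_d$ by a fixed amount. On the subspace with given $N_d$, a term of order $r$ has norm at most $C\rho^{r-2}(N_d+1)$.

Indeed, if $X\ne1$, conservation of $L$ makes $\deg X$ even, hence at least 2. The term in $K$ is then bounded by

$$CN^{-r}p^{\deg W/2}(N_d+1)^{\deg X/2}\le CN^{-r}p^{r-1}(N_d+1).$$

If $X=1$, then $W$ is a monomial of total degree at most $r$ in $m$ and $B$. It differs from its value at $N_d=0$ by at most $Cp^{r-1}N_d$. Dividing by $\rho/N$ gives (P).

In particular $\|A_m|m\rangle\|\le C\rho$. Duhamel's formula with $E_m=mf(p,m)$ gives $\Delta_m\le C|m|t\rho/N$. Equation (13) then proves part (a).

### B. Moderately spread couplings

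Under condition (b) we have $D\ge\gamma N_d$. By (P), $A_m\ge\frac\gamma4(N_d+1)$ as a quadratic form on vectors orthogonal to $|\Downarrow\rangle$, once $N$ is large. Also $\langle\Downarrow|A_m|\Downarrow\rangle=0$. So $A_m$ has exactly one eigenvalue $e_m\le0$.

Write its normalized eigenvector as $\varphi_m=\alpha|\Downarrow\rangle+\varphi'$, with $\alpha\ge0$ and $\varphi'\perp|\Downarrow\rangle$. Then

$$0\ge e_m\ge\frac\gamma4\big\|(N_d+1)^{1/2}\varphi'\big\|^2-C\rho\|\varphi'\| ,$$

and hence

$$\big\|(N_d+1)^{1/2}\varphi'\big\|\le C\rho,\qquad |e_m|\le C\rho^2 .\tag{15}$$

Thus $\Delta_m\le C\rho$ at all times if we take $E_m=m[f(p,m)-e_m/N]$. We must check that these energies still obey Eq. (12). This requires comparing $e_m$ with $e_{m+2}$.

The matrix element of $(ul)^q$ is $\sqrt{P_m}$, where

$$P_m=\prod_{i=0}^{q-1}\big[(B/2-i)^2-m^2/4\big].$$

Extend $A_m$ to all even $N_d\le p$ by setting $P_m=0$ when $|m|>B$ and keeping the polynomial factors unchanged. The added states decouple, (P) still holds, and the added block is positive. So $e_m$ and $\varphi_m$ are unchanged.

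Since $P_m$ vanishes at $|m|=B$, in all cases

$$\big|\sqrt{P_{m+2}}-\sqrt{P_m}\big|\le|P_{m+2}-P_m|^{1/2}\le Cp^{q-1}\sqrt{|m|+1}.$$

A factor $m^{2a}$ changes by at most $C(|m|+1)p^{2a-2}$. Therefore $V_{m+2}-V_m$ obeys (P) with the extra factor $\sqrt{|m|+1}/p$. Its expectation value in $|\Downarrow\rangle$ is zero.

Use $\varphi_m$ as a trial vector for $A_{m+2}$, and $\varphi_{m+2}$ for $A_m$. With Eq. (15), this gives

$$|e_{m+2}-e_m|\le C\rho^2\sqrt{|m|+1}/p .$$

The change in $E_{s+1}-E_{s-1}$ is therefore at most

$$\frac{C\rho^2}{N}\Big[1+\frac{(|s|+1)^{3/2}}p\Big]\le C\,\frac{p^2+ps^2}{N^3}.$$

Equation (12) survives, and Eq. (13) proves part (b).

### C. Continuum of couplings

Under condition (c) we construct an approximate null vector of $A_m$. For $|m|=p$ the sector is one-dimensional and nothing is needed, so let $|m|\le p-2$.

Let $e$ be the unit vector with components $g_j$, and let $x={\rm diag}(x_j)$. Let $P$ project onto $e^\perp$, and put $\Lambda=PxP$ and $v_k=Px^ke$. From $v_{k+1}=\Lambda v_k+\mu_{k+1}v_1$, each $v_k$ is a polynomial in $\Lambda$ applied to $v_1$.

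For a symmetric matrix $\Phi$ write $|\Phi\rangle=\sum_{ij}\Phi_{ij}S_i^+S_j^+|\Downarrow\rangle$. Its norm is at most $\sqrt2\|\Phi\|$, where $\|\Phi\|$ is the Hilbert–Schmidt norm. Components of $\Phi$ containing a factor $e$ give vectors in the range of $c^\dagger$, which $\Pi$ annihilates.

The only terms with $r=2$ that contribute to $V_m|m\rangle$ have $W=ul$ and $X=J_k^\dagger J_l^\dagger$. Hence, by (P),

$$V_m|m\rangle=\Pi|\Phi\rangle+O(\rho),\tag{16}$$

where $\Phi$ is a bounded combination of finitely many symmetrized products $v_k\otimes v_l$.

For any symmetric $\Psi\in e^\perp\otimes e^\perp$,

$$c|\Psi\rangle=-2\sum_jg_j\Psi_{jj}S_j^+|\Downarrow\rangle .$$

Since $cc^\dagger\ge\frac12$ on states with one flipped spin, it follows that $\|(1-\Pi)|\Psi\rangle\|\le CN^{-1/2}\|\Psi\|$. Also $M_1|\Psi\rangle=|(x\otimes1+1\otimes x)\Psi\rangle$. Therefore

$$D\,\Pi|\Psi\rangle=\Pi|D_0\Psi\rangle+O(N^{-1/2}\|\Psi\|),\qquad D_0=\Lambda\otimes1+1\otimes\Lambda-\frac\kappa2 .\tag{17}$$

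Choose $\eta=\rho+N^{-1/2}$ and $\Psi=(D_0-i\eta)^{-1}\Phi$. We claim that

$$\|\Psi\|^2\le C/\eta .\tag{18}$$

Let $\nu$ be the spectral measure of $\Lambda$ in $v_1$. It lives on $[0,\Gamma]$ and has mass $\sigma^2$. For $G(z)=\langle x/(x-z)\rangle$, the Schur complement formula reads

$$\frac1{G(z)}=\kappa-z-\int\frac{d\nu(y)}{y-z}.$$

So ${\rm Im}\int d\nu(y)/(y-z)\le1/{\rm Im}\,G(z)$ in the upper half-plane. For $E\in[\kappa/4,\kappa/2]$ and $N^{-1/2}\le\ell\le\frac18$, condition (c) gives ${\rm Im}\,G(E+i\ell)\ge\gamma\kappa/8$. Consequently $\nu([E-\ell,E+\ell])\le C\ell$. For larger $\ell$ this bound is trivial.

Now suppose $0\le y'\le y$ and $|y+y'-\kappa/2|\le\ell$. Then $y$ lies within $2\ell$ of a point of $[\kappa/4,\kappa/2]$ that depends only on $y'$. Such pairs therefore have $\nu\otimes\nu$ measure at most $C\ell$ for every $\ell\ge\eta$. Summing over $\ell=2^k\eta$ yields

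$$\|\Psi\|^2\le C\iint\frac{d\nu(y)\,d\nu(y')}{(y+y'-\kappa/2)^2+\eta^2}\le\frac C\eta ,$$

which is Eq. (18).

Take $\varphi=|m\rangle+\rho\,\Pi|\Psi\rangle$. Then $\|\varphi-|m\rangle\|\le C\sqrt\rho$. By Eqs. (16)–(18) and (P),

$$\|A_m\varphi\|\le C\rho\big[\rho+(\eta+N^{-1/2}+\rho)\,\eta^{-1/2}\big]\le C\rho\sqrt\eta .$$

Duhamel's formula with $E_m=mf(p,m)$ gives $\Delta_m\le C(\sqrt\rho+|m|t\rho\sqrt\eta/N)$. Equation (13) proves part (c). ∎

### D. Uniform and sawtooth distributions

Since $\kappa\le\max_jx_j$, condition (b) holds for any fixed ratio $g_{\max}/g_{\min}<2$. The theorem also covers both families considered in Ref. [9], with the $g_j$ placed at equally spaced quantiles.

For the uniform distribution on $[g_0-\xi,g_0]$, put $r=1-\xi/g_0<1$. Condition (b) becomes $20r^2(1-r^3)>3(1-r^5)$, which includes all $\xi\le0.6\,g_0$. Whenever it fails, the density of $x$ is bounded below on $[\kappa/4,\kappa/2]$, and (c) holds. For $\xi=g_0$ we have $\kappa=9/5$ and $\lambda=513/35$.

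For the sawtooth density $2g/g_0^2$, the variable $x$ is uniform on $[0,2]$. Condition (c) holds, with $\kappa=4/3$ and $\lambda=64/9$.

As a check, take $p=2$. For $\xi=g_0$, Eq. (9) reproduces to first order in $1/N$ the frequency $2\sqrt{N\langle g^2\rangle-3g_0^2/10}$ of Ref. [9]. For equal couplings it reproduces the exact frequency $2\Omega\sqrt{1-1/2N}$ through order $N^{-2}$.

## V. Applicability of the classical approximation

The laws below hold as $N\to\infty$ whenever $\mathcal E\to0$ on the time scale concerned. This gives the following ranges.

| Hypothesis | Ehrenfest law, Eq. (19) | Collapse, Eq. (22) | Revival |
|---|---|---|---|
| (a) | $p\ll N^{2/3}$ | not covered | not covered |
| (b) | $p\le N^{1-\delta}$ | $p\le N^{1-\delta}$ | $p\ll N^{1/2}$ |
| (c) | $p\ll N^{3/4}$ | $p\ll N^{1/2}$ | $p\ll N^{1/6}$ |

### A. Ehrenfest time

By Eq. (8),

$$\omega_s=2\Omega_{\rm cl}(p)+\frac{\kappa\Omega}{2N}+O\Big(\Omega\,\frac{p+s^2}{N^2}\Big).$$

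Combining this with Eq. (7) gives, uniformly for bounded $t/\tau_E$,

$$\frac{\langle n(t)\rangle-|a(t)|^2}{p}=-\sin\frac{\kappa t}{4\tau_E}\;\sin\Big(2\Omega_{\rm cl}(p)\,t+\frac{\kappa t}{4\tau_E}\Big)+o(1).\tag{19}$$

The envelope does not depend on $p$. The modulus of the relative difference first reaches a level $\vartheta\in(0,1)$ at

$$t_\vartheta=\frac{4\arcsin\vartheta}{\kappa}\sqrt{\frac N{\langle g^2\rangle}}\;\big(1+o(1)\big).\tag{20}$$

The scale found for $p=2$ in Ref. [9] thus holds throughout the stated ranges, with a prefactor fixed by the fourth moment of the couplings.

It is essential here to use the nonlinear equations (4). The linearized solution $p\cos^2\Omega t$, with which Ref. [9] compared, has a frequency error larger by the factor $p-1$. By part (a) it fails at $t_\vartheta/(p-1)$, for every $2\le p\le N^{1-\delta}$ and arbitrary couplings.

### B. Collapse and revival

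The discrepancy (19) can be removed. Define

$$\tau_C=\frac{16N^2}{5\lambda\,p\,\Omega}=\frac{16}{5\lambda}\,\frac Np\,\tau_E .\tag{21}$$

Equation (9) gives $F(t)=\cos^2(\Omega_{\rm cl}(p-1)t)+O(t/\tau_C)$. So for $p\ge2$ the classical solution started from $|a(0)|^2=p-1$, and rescaled to the initial value $p$, is accurate for all $t\ll\tau_C$. Under (b) and (c) this holds in the ranges given in the collapse column.

Now let $p\to\infty$ with $\theta=t/\tau_C$ bounded. The central limit theorem gives $\overline{e^{i\theta s^2/2p}}\to(1-i\theta)^{-1/2}$, uniformly in $\theta$. Hence

$$\frac{\langle n(t)\rangle}p=\frac12+\frac{\cos\big[2\Omega_{\rm cl}(p-1)\,t+\frac12\arctan\theta-\frac25\theta\big]}{2\,(1+\theta^2)^{1/4}}+o(1).\tag{22}$$

The amplitude now decays, so no further adjustment of the classical frequency can restore agreement. The envelope and the slow phase are universal functions of $\theta$. At fixed $\Omega$, inhomogeneity shortens $\tau_C$ by the factor $\lambda/3$.

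Finally, all values of $s^2$ are congruent modulo 4. The phases in Eq. (9) therefore coincide again at $t=\pi p\,\tau_C$, where the oscillations revive with full amplitude.

## VI. Conclusions

We have obtained the boson number of the resonant Dicke model with unequal couplings for many excitations, with explicit error bounds. Three time scales emerge. The linearized theory fails at $\tau_E/p$. The nonlinear classical solution goes out of phase at $\tau_E$, independently of $p$. The oscillations themselves collapse at $\tau_EN/p$, according to Eq. (22). For moderately spread couplings this description holds up to $p=N^{1-\delta}$.

The long-time results require equal Zeeman energies tuned to resonance. For unequal energies we have proved only Eq. (5). We have not treated a finite density $p/N$, and we do not claim that the ranges under (a) and (c) are optimal.

## Appendix A: Normal form to all orders in $1/N$

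We prove Lemma 1, first for formal series and then for operators.

**Formal series.** Treat $b,J_k,M_k$ and their adjoints as abstract generators obeying Eq. (3) and $[b,b^\dagger]=1$. Treat $1/N$ and the $\mu_k$, $k\ge2$, as indeterminates. The relations define a Lie algebra. By the Poincaré–Birkhoff–Witt theorem, the normal-ordered monomials form a basis, with creation operators on the left and annihilation operators on the right.

Let $\mathcal A^d_r$ consist of the series $\sum_{k\ge r}N^{-k}X_k$ with polynomials $X_k$ of degree at most $d+2k$. Put $\mathcal A^d=\mathcal A^d_0$. Equation (3) implies

$$\mathcal A^d_r\,\mathcal A^{d'}_{r'}\subset\mathcal A^{d+d'}_{r+r'},\qquad[\mathcal A^d_r,\mathcal A^{d'}_{r'}]\subset\mathcal A^{d+d'-2}_{r+r'} .\tag{A1}$$

For $d<0$, elements of $\mathcal A^d$ contain only orders $k\ge|d|/2$. Sums over decreasing $d$ are therefore finite at each order. All constructions below have real coefficients and respect the grading by $L$.

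**Step 1: a canonical bright mode.** We construct $\hat c=Tc$ from the spin generators, with $T\in1+\mathcal A^0_1$ and $[\hat c,\hat c^\dagger]=1$. Start from $\hat c=c$. Suppose $[\hat c,\hat c^\dagger]=1+Q$, with Hermitian $Q\in\mathcal A^0_r$ and $r\ge1$. Put $\bar\partial=[\,\cdot\,,c^\dagger]$ and

$$Y=-\frac12\sum_{a\ge0}\frac{(-1)^a}{(a+1)!}\,(\bar\partial^aQ)\,c^{a+1}\in\mathcal A^1_r .$$

The sum for $[Y,c^\dagger]$ telescopes to $-Q/2$ modulo $\mathcal A^0_{r+1}$. Replacing $\hat c$ by $\hat c+Y$ thus raises $r$ by one. The first step, with $Q=-2M_1/N$, gives

$$\hat c=c+\frac1N\Big(M_1c-\frac12J_1^\dagger c^2\Big)+\dots\tag{A2}$$

Define $u=(b+\hat c)/\sqrt2$ and $l=(b-\hat c)/\sqrt2$. These are canonical, and $H\in m+\mathcal A^2_1$.

**Step 2: separation of the oscillators.** Every $X\in\mathcal A^d_r$ has a unique expansion

$$X=\sum_WW\,Y_W,\qquad Y_W\in\mathcal A_r^{d-\deg W}.\tag{A3}$$

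Here $W$ runs over normal-ordered monomials in $u,l,u^\dagger,l^\dagger$, and the $Y_W$ commute with these four operators. In particular the $Y_W$ contain only spin generators.

This is Taylor's formula. For $\partial=[u,\cdot\,]$, set $\pi=\sum_a(-1)^au^{\dagger a}\partial^a/a!$. Then $\partial\pi=0$ and $X=\sum_au^{\dagger a}\,\pi\partial^aX/a!$. Repeat this for the commuting derivations $[l,\cdot\,]$, $[\,\cdot\,,u^\dagger]$ and $[\,\cdot\,,l^\dagger]$, multiplying by $u$ or $l$ from the right in the last two cases. Each derivation lowers $d$ by one, so the sums converge. Applying the derivations to Eq. (A3) recovers the coefficients, which gives uniqueness.

Consequently $X=\sum_{\ell\in\mathbb Z}X_\ell$ with $[m,X_\ell]=\ell X_\ell$ and $X_\ell\in\mathcal A^d_r$.

**Step 3: factorization.** Suppose the part $X=\sum_{\ell\ne0}X_\ell$ of $e^\Theta He^{-\Theta}$ that does not commute with $m$ lies in $\mathcal A^2_r$. Adding $\sum_{\ell\ne0}X_\ell/\ell$ to $\Theta$ moves it into $\mathcal A^2_{r+1}$. By induction we obtain an anti-Hermitian $\Theta\in\mathcal A^2_1$ such that $Z=e^\Theta He^{-\Theta}$ commutes with $m$.

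The parity $b\to-b$ reverses the signs of $H$ and $m$. It maps $X_\ell$ to $-X_{-\ell}$, so $\Theta$ is even and $Z$ is odd. Parity fixes $B$, $ul$ and all spin generators.

The oscillator polynomials that commute with $m$ are spanned by $m^aB^{a'}(ul)^q$ and their adjoints. Since $Z$ is odd, only odd $a$ occur. Thus

$$Z=mK,\qquad K\in\mathcal A^0,$$

and $K$ contains only even powers of $m$.

To find the first order, write

$$J_1=\kappa c+d_1,\qquad M_1=\kappa c^\dagger c+c^\dagger d_1+d_1^\dagger c+M' .$$

Then $d_1$ and $M'$ commute with $c$ and $c^\dagger$ at order $N^0$. Terms containing $d_1$ or $d_1^\dagger$ in $H-m$ are cubic in the oscillators and have no component with $\ell=0$. By Eq. (A2), the remaining first-order terms are

$$-\frac1N\Big[\frac\kappa2\big(b^\dagger c^\dagger c^2+{\rm h.c.}\big)+mM'\Big].$$

The $\ell=0$ component of $b^\dagger c^\dagger c^2$ is $(u^{\dagger2}u^2-l^{\dagger2}l^2)/4=m(B-1)/4$. Together with $\Pi M'\Pi=\Pi M_1\Pi$, this gives the first-order term of Eq. (11).

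**Step 4: from series to operators.** Truncate all series after order $R$, and work on $L\le p+O(1)$. An identity in $\mathcal A^d$ then holds with error $O(p^{d/2}\rho^{R+1})$. Conjugation by the unitary $e^\Theta$ has the same accuracy, by Taylor's formula with remainder and Eq. (A1). The estimates below lose only a fixed power of $p$, independent of $R$. Since $\rho\le N^{-\delta}$, we can choose $R=R(\delta)$ so that the total error in $H$ is $O(N^{-4})$.

Because $\|T-1\|\le C\rho$, we have $\ker\hat c=\mathcal D$. Write $[\hat c,\hat c^\dagger]=1+\Xi$, where $\|\Xi\|\le C\rho^{R+1}$. Put $\mathcal G=\hat c\hat c^\dagger$. Then $\mathcal U=\hat c^\dagger\mathcal G^{-1/2}$ is an isometry that raises $M_0$ by one, and the spin space decomposes as $\bigoplus_a\mathcal U^a\mathcal D$. Let $n_c=a$ on the $a$th summand.

Iterating $\mathcal G=\mathcal U\mathcal G\mathcal U^\dagger+1+\Xi$ gives

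$$\mathcal G=\sum_{a\ge0}\mathcal U^a(1+\Xi)\,\mathcal U^{\dagger a}=n_c+1+O(p\rho^{R+1}).$$

The square root is operator Lipschitz on $[\frac12,\infty)$. Hence $\hat c^\dagger=\mathcal U\mathcal G^{1/2}$ is within $O(p\rho^{R+1})$ of the exact creation operator $\tilde c^\dagger=\mathcal U\sqrt{n_c+1}$. We use $\tilde c$ to define $u$ and $l$ in Lemma 1.

Each $Y=Y_W$ commutes with $\tilde c$ and $\tilde c^\dagger$ up to the truncation error. Its blocks $Y_{aa'}$ between the summands satisfy

$$[n_c,Y]_{aa'}=(a-a')Y_{aa'},\qquad[\tilde c,Y]_{a,a+1}=\sqrt{a+1}\,(Y_{a+1,a+1}-Y_{aa}).$$

There are $O(p^2)$ blocks. So $Y$ equals $1\otimes\Pi Y\Pi$ up to the truncation error times a fixed power of $p$. Expanding each $Y_W$ in normal-ordered monomials gives Eq. (11) and the first bound in Eq. (10).

The second bound follows from $[\Theta,n]\in\mathcal A^2_1$.

For the third bound, parity and conservation of $L$ imply that each monomial of $\Theta$ contains an even number of factors $J,J^\dagger$. Monomials $b^{\dagger a}b^a$ do not occur, because $\Theta$ is real and anti-Hermitian. A monomial of order $k\ge1$ that does not annihilate $\psi_0$ is therefore $b^{\dagger a}b^{a+q}$ times $q\ge2$ factors $J^\dagger$, with $2a+2q\le2k+2$. Its contribution to $\Theta\psi_0$ is at most

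$$CN^{-k}p^{a+q/2}\le C\rho^k .$$

Thus $\|e^\Theta\psi_0-\psi_0\|\le\|\Theta\psi_0\|\le C\rho$. ∎

## Appendix B: $1/N$ corrections to the frequencies

We prove Lemma 2. Only terms with $X=1$ contribute to $f$. Hence $f=\sum_rN^{-r}f_r(p,m)$, where $f_r$ is a polynomial of total degree at most $r$ that is even in $m$. We already know $f_0=1$ and $f_1=-\kappa(p-1)/4$.

**The leading powers of $p$ are classical.** For $X\in\mathcal A^d$, define a power series $\{X\}_d$ as follows. Keep the terms of maximal degree $d+2k$ at each order $k$. Set the spin generators to zero and $b=b^\dagger=1$, and replace $1/N$ by $\rho$. This is evaluation at the classical initial point, and it is multiplicative by Eq. (A1). We have $\{m\}_2=0$, and the coefficient of $\rho^r$ in $\{K\}_0$ is the coefficient of $p^r$ in $f_r(p,0)$.

Every monomial of $\Theta$ contains an $M$ or at least two factors $J,J^\dagger$. Its commutator with a generator therefore still contains a spin generator. It follows that $\{e^\Theta Xe^{-\Theta}\}_d=\{X\}_d$.

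Decompose $e^\Theta ne^{-\Theta}=\sum_\ell n_\ell$ as in Step 2. The identity $[Z,X]=[m,X]K+m[K,X]$ gives, by induction on $q$,

$${\rm ad}_Z^q\,n_\ell\in\ell^q\,n_\ell K^q+m\,\mathcal A^0 .$$

Hence

$$\{{\rm ad}_H^q\,n\}_2=\sum_\ell\{n_\ell\}_2\,\big(\ell\{K\}_0\big)^q .$$

In maximal degree the commutators (3) generate the classical equations (4). So $i^q$ times the left side is the $q$th time derivative of $|a|^2/p$ at $t=0$. Each order in $\rho$ is an entire function of $t$, and therefore, order by order,

$$|a(t)|^2/p=\sum_\ell\{n_\ell\}_2\,e^{i\ell\{K\}_0t}.$$

This series has both periods $2\pi/\{K\}_0$ and $2\pi/\Omega_{\rm cl}(p)$. Their difference is also a period and has no constant term. Its first nonzero coefficient, multiplied by $\frac d{dt}\cos^2t$, would have to vanish. So there is no such coefficient, and

$$\{K\}_0=\Omega_{\rm cl}(p)\quad\text{to all orders in }\rho .\tag{B1}$$

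**The second order.** The polynomial $f_2$ is a combination of $m^2,p^2,p,1$. Equations (8) and (B1) fix its $p^2$ coefficient. We obtain the rest from $f_2(p,p)$.

Keep $p$ and the moments fixed and let $N\to\infty$, for instance by repeating the list of the $x_j$. The sector $m=p$ is one-dimensional, and all other sectors have energies at most $p-1+O(1/N)$. So $pf(p,p)$ is the isolated top eigenvalue of $H$, up to $O(N^{-4})$.

Following Dyson's treatment of spin waves [15], represent states as polynomials in $z=b^\dagger$ and $y_k=J_k^\dagger$ acting on the vacuum. Equation (3) shows that $H$ acts as $H_0-H_1/N$, where

$$H_0=y_0\partial_z+z\sum_k\mu_{k+1}\partial_{y_k},\qquad H_1=z\sum_{k,l}y_{k+l+1}\,\partial_{y_k}\partial_{y_l}.$$

Change variables to $y=y_0$ and $d_k=y_k-\mu_{k+1}y$ for $k\ge1$. Then $H_0=y\partial_z+z\partial_y$, and

$$H_1=z(\kappa y+d_1)\,\partial_y^2+2\sigma^2zy\,\partial_y\partial_{d_1}+\dots$$

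The omitted terms annihilate polynomials in $z,y$ alone. They also cannot map a polynomial linear in $d_1$, and free of the other $d_k$, to one free of all $d_k$.

With $z_\pm=z\pm y$, the monomial $z_+^az_-^{a'}$ has unperturbed energy $a-a'$, and the $d_k$ carry no energy. The top state is $z_+^p$, and

$$H_1z_+^p=p(p-1)\Big[\frac\kappa4z_+^p-\frac\kappa4z_+^{p-2}z_-^2+\frac12z_+^{p-1}d_1+\frac12z_+^{p-2}z_-d_1\Big].$$

The last three monomials have energy denominators $4$, $1$ and $3$. Under $H_1$ they return to $z_+^p$ with coefficients $\kappa/2$, $\sigma^2(p-1)/2$ and $-\sigma^2/2$.

The polynomial corrected through second order defines a physical vector with norm bounded below and residual $O(N^{-3})$. Since $H$ is Hermitian, perturbation theory in this representation gives its top eigenvalue to that accuracy. Thus

$$f_2(p,p)=(p-1)\Big[\frac{\sigma^2(p-1)}4-\frac{\sigma^2}{12}-\frac{\kappa^2}{32}\Big].$$

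The coefficient of $p^2$ here is $\sigma^2/4$. Subtracting the classical coefficient in Eq. (8) gives the coefficient of $m^2$:

$$f_2(p,m)=f_2(p,p)+\frac{5\lambda}{192}\,(m^2-p^2).\tag{B2}$$

Now form $(s+1)f(p,s+1)-(s-1)f(p,s-1)$ and subtract $2\Omega_{\rm cl}(p-1)$. The orders $N^0$ and $N^{-1}$ cancel. By Eqs. (8) and (B2), the order $N^{-2}$ leaves

$$\frac{\lambda}{32N^2}\big[5s^2-4(p-1)\big].$$

At each order $r\ge3$ the term $p^r$ cancels by Eq. (B1). What remains is bounded by

$$CN^{-r}\big(p^{r-1}+s^2p^{r-2}\big)\le C\,\frac{p^2+ps^2}{N^3}.$$

The tail of the series for $\Omega_{\rm cl}$ beyond order $R$ is $O(N^{-4})$. This proves Eq. (12). ∎
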